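\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}

\title[Boundary noise without a threshold]{Stabilisation by noise on the boundary for arbitrarily unstable parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, in dimension $d\geq2$, the zero solution of the Chafee-Infante equation with dynamical boundary conditions can be stabilised by a linear noise on the boundary, however unstable it is. The stabilisation is global, almost sure, and occurs at any prescribed exponential rate. The noise depends only on the boundary values of the solution, and its It\^o and Stratonovich interpretations coincide. The result rests on two necessary and sufficient conditions. A linear parabolic equation can be stabilised by one noise term confined to an infinite dimensional subspace exactly when the Hautus test holds. A dissipative reaction-diffusion equation can be globally stabilised by linear boundary noise exactly when boundary controls can steer every state arbitrarily close to zero.
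\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Throughout, $D$ is a bounded and connected open subset of $\R^d$, $d\geq 2$, whose boundary is smooth. Our subject is the problem
\begin{equation}\label{eq}
\begin{cases}
du+(-\Delta u+f(u))\,dt=0 &\text{in } D\times(0,\infty),\\
du+(\pa_\nu u+\lambda u)\,dt=\sum_{k=1}^m B_ku\,dW^k_t &\text{on } \pa D\times(0,\infty),\\
(u,u|_{\pa D})(0)=U_0\in L^2(D)\times L^2(\pa D).
\end{cases}
\end{equation}
Here $\lambda>0$, $\nu$ is the outer normal, the $W^k$ are independent Brownian motions and the $B_k$ are bounded linear operators on $L^2(\pa D)$. The nonlinearity $f$ is a real polynomial of odd degree $q-1\geq3$, with positive leading coefficient and $f(0)=0$. The main example is the Chafee-Infante equation, $f(u)=u^3-\beta u$ with $\beta>0$. The noise in \eqref{eq} reads only the boundary values of $u$ and acts only on them. We ask how much instability such a noise can remove.

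\medskip
When the noise has access to the whole state, much is known. Arnold, Crauel and Wihstutz \cite{ACW83} showed that a linear system in $\R^n$ can be stabilised by Stratonovich noise if and only if its matrix has negative trace. For parabolic equations, a strong It\^o noise $\alpha u\,dW_t$ in the whole domain stabilises \cite{Kwi99,CLM01}, and so does a suitable family of Stratonovich terms \cite{CR04}. Both statements hold for the Chafee-Infante equation with any $\beta$ \cite{CCLR07}; see \cite{LT23} for It\^o noise in perforated domains. Barbu \cite{Bar11a,Bar11b} and Barbu and Da Prato \cite{BD11} constructed stabilising noises for fluid equations which act in a subdomain or on the boundary. Their results are linear or local, and the amplitude of the noise is computed from spectral projections of the state in the whole domain.

Stabilisation by noise on the boundary was raised as an open problem in \cite{Car06,CK10}. Fellner, Sonner, Tang and Thuan \cite{FSTT19} studied \eqref{eq} for the Chafee-Infante equation with $m=1$, $B_1=\alpha I$ and It\^o noise. They obtained stabilisation under conditions which force $\beta$ to lie below the first Dirichlet eigenvalue of $D$. They also conjectured that no choice of $\alpha$ works once $\beta$ exceeds a critical value.

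\medskip
We show that \emph{no threshold is inherent in boundary noise}. Our main result, Theorem \ref{main}, provides for all $\beta,\lambda,\gamma>0$ finitely many operators $B_k$, of finite rank and with smooth kernels, such that every solution of the Chafee-Infante problem \eqref{eq} satisfies
\[
\sup_{t\geq0}\,e^{\gamma t}\big(\|u(t)\|_{L^2(D)}+\|u(t)\|_{L^2(\pa D)}\big)<\infty\qquad\text{almost surely.}
\]
Moreover $B_k^2=0$. The It\^o-Stratonovich correction $\frac12\sum_kB_k^2u$ therefore vanishes, and the effect does not depend on how the noise is interpreted. Our operators are nonlocal along $\pa D$, so the theorem does not contradict the conjecture of \cite{FSTT19}, which concerns multiples of the identity.

The result is deduced from two general theorems. Theorem \ref{linear} is a counterpart of the theorem of \cite{ACW83} for a linear parabolic equation whose noise is confined to an infinite dimensional subspace $Y$ of the state space. An unstable eigenvector of the operator or of its adjoint which is orthogonal to $Y$ is an obvious obstruction. We prove that it is the only one, and that a single Brownian motion suffices. Neither self-adjointness nor a maximum principle is required. Theorem \ref{nonlinear} treats \eqref{eq} with noise on an arbitrary open part $\Gamma$ of $\pa D$. Local stabilisation is always possible, with one Brownian motion. Global stabilisation is possible if and only if deterministic controls on $\Gamma$ can bring every state arbitrarily close to zero.

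\medskip
There are two difficulties in the linear problem. The boundary values at one instant do not reveal the unstable modes, and no drift may be added. The first is usually met in control theory by a dynamic observer \cite{Sch83,LMP23}, but \eqref{eq} has no auxiliary variables. We store the observer in high frequencies of the solution itself (Lemma \ref{static}). For the second, we use still higher frequencies to express the resulting feedback as a linear constraint (Lemma \ref{constraint}). We then show that a strong It\^o noise enforces such a constraint (Lemma \ref{strong}). The proof uses a moment of order less than one in a renewal inequality, an idea that we borrow from disordered pinning models \cite{Ton08}.

For the global statement we prove that solutions are recurrent and reach every neighbourhood of zero. The deterministic controls needed for the Chafee-Infante equation come from the sliding method \cite{BN91} and from a path of steady states. The latter idea goes back to \cite{CT04}; see \cite{PTZ19,RZ20} for bistable equations and \cite{LXZ26} for its use with localised additive noise in one dimension.

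\medskip
{\bf Organisation of the paper:} Section \ref{sec:pre} fixes the setting and collects perturbation estimates. The linear theory is in Section \ref{sec:lin}, and problem \eqref{eq} is treated in Section \ref{sec:non}. Section \ref{sec:CI} proves the main result, and Section \ref{sec:con} lists what remains open.

\section{Preliminaries}\label{sec:pre}

{\bf Notations:} We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of a real separable Hilbert space $H$, and $|\cdot|$ for finite dimensional norms. Spaces are complexified in spectral statements. Initial data are deterministic. Stochastic equations are written in It\^o form; the Stratonovich version is the one with the additional drift $\frac12\sum_kB_k^2U$. The constant $C$ may change from line to line, and we fix
\[
p=3/4 .
\]

\subsection{Linear parabolic equations}
Let $A_0$ be a positive self-adjoint operator on $H$ with compact inverse, orthonormal eigenvectors $e_j$ and eigenvalues $\mu_1\leq\mu_2\leq\dots$. Let $\pi_N$ be the orthogonal projection onto $H_N=\operatorname{span}\{e_1,\dots,e_N\}$. Put $V=D(A_0^{1/2})$ and $\|U\|_V=\|A_0^{1/2}U\|$. Our assumptions are the following.
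\begin{itemize}
\item[(S1)] $A=A_0-L$, where $L:V\to H$ is linear and
\[
|\la LU,\Phi\ra|\leq C\min\{\|U\|_V\|\Phi\|,\ \|U\|\,\|\Phi\|_V\},\qquad U,\Phi\in V.
\]
\item[(S2)] $Y$ is an infinite dimensional linear subspace of $D(A_0^\varrho)$, for some $\varrho\in(0,\frac12]$.
\end{itemize}
We denote by $\K(Y)$ the space of finite sums of operators $U\mapsto\la U,y'\ra y$ with $y,y'\in Y$.

Under (S1) we have $D(A)=D(A^*)=D(A_0)$, and $-A$ generates a compact analytic semigroup $S(t)$. For large $s_0$, the resolvent $R(s)=(s+A)^{-1}$ exists on the set $\Sigma=\{|s|\geq s_0,\ |\arg s|\leq3\pi/4\}$, where
\begin{equation}\label{res}
\|R(s)\|\leq C|s|^{-1},\qquad \|sR(s)y-y\|\leq C_y|s|^{-\varrho}\quad(y\in Y).
\end{equation}
For $L=0$ this is the spectral theorem. The general case follows by a Neumann series, since $\|L(s+A_0)^{-1}\|\leq C|s|^{-1/2}$.

Let $\gamma\geq0$. A bounded perturbation of $A$ is called \emph{$\gamma$-stable} if all its eigenvalues have real part greater than $\gamma$. Its semigroup then decays at a rate greater than $\gamma$. For bounded operators $B_k$, the equation
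\begin{equation}\label{lin}
dU+AU\,dt=\sum_{k=1}^mB_kU\,dW^k_t,\qquad U(0)=U_0,
\end{equation}
has a unique variational solution. It is also the mild solution, and
\begin{equation}\label{energy}
\E\sup_{t\leq T}\|U(t)\|^2+\E\int_0^T\|U\|_V^2\,dt\leq C_T\|U_0\|^2 .
\end{equation}
We call $(B_1,\dots,B_m)$ \emph{$\gamma$-contractive} if, for some $T>0$,
\begin{equation}\label{contr}
\sup_{\|U_0\|\leq1}\E\|U(T)\|^p<e^{-p\gamma T}.
\end{equation}
The Markov property and \eqref{energy} then give $\gamma'>\gamma$ and $C_0$ with
\begin{equation}\label{decay}
\E\sup_{t\leq s\leq t+1}\|U(s)\|^p\leq C_0e^{-p\gamma't}\|U_0\|^p,\qquad t\geq0 .
\end{equation}
Multiplying by $e^{p\gamma t}$ and summing over integers $t$ shows that $e^{\gamma t}\|U(t)\|\to0$ almost surely.

\begin{lemma}\label{weak}
Suppose that $(B_1,\dots,B_m)$ is $\gamma$-contractive, and that $B_k^j\to B_k$ in the weak operator topology as $j\to\infty$. Then $(B^j_1,\dots,B^j_m)$ is $\gamma$-contractive for large $j$.
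\end{lemma}
\begin{proof}
The norms of the $B^j_k$ are bounded. Let $\epsilon_j(t)=\sum_k\|S(t)(B_k^j-B_k)\|_{V\to H}$. Since $S(t)$ and the embedding $V\subset H$ are compact, $\epsilon_j(t)\to0$ for $t>0$. Hence $\epsilon_j\to0$ in $L^2(0,T)$. The mild formulation and It\^o's isometry give
\[
\E\|U^j(t)-U(t)\|^2\leq C\int_0^t\E\|U^j-U\|^2ds+C\int_0^t\epsilon_j(t-s)\,\E\big(\|U\|_V\|U\|\big)\,ds .
\]
By \eqref{energy}, the last term is at most $C\|\epsilon_j\|_{L^2(0,T)}\|U_0\|^2$. Gronwall's lemma shows that the strict inequality \eqref{contr} persists.
\end{proof}

\subsection{Dynamical boundary conditions}\label{sec:dyn}
For \eqref{eq} we use the framework of \cite{FSTT19}. Thus $H=L^2(D)\times L^2(\pa D)$, $V=\{(u,u|_{\pa D}):u\in H^1(D)\}$, and $A_0$ is the operator of the form
\[
\|U\|_V^2=\int_D|\nabla u|^2dx+\lambda\int_{\pa D}u^2dS .
\]
Its eigenfunctions solve Robin problems and are smooth on $\overline D$. We identify $L^2(\pa D)$ with $\{0\}\times L^2(\pa D)$. For a nonempty open set $\Gamma\subset\pa D$ we put
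\[
Y_\Gamma=\{0\}\times C_c^\infty(\Gamma).
\]
The elements of $\K(Y_\Gamma)$ are finite rank integral operators on $\pa D$ with kernels in $C_c^\infty(\Gamma\times\Gamma)$.

Problem \eqref{eq} reads $dU+(A_0U+(f(u),0))\,dt=\sum_kB_kU\,dW^k_t$. Since $f'$ is bounded below, the monotonicity method \cite{Par75,KR81} applies. It yields a unique solution with paths in $C([0,T];H)\cap L^2(0,T;V)$ and $u\in L^q(D\times(0,T))$. The solution is a Markov process, depends continuously on $U_0$ in mean square, and obeys It\^o's formula for $\|U\|^2$. The same holds for the variants of \eqref{eq} used below.

\begin{lemma}\label{Y}\hfill
\begin{itemize}
\item[(i)] $Y_\Gamma$ satisfies (S2). Moreover, there is $\delta>0$ such that for $y\in Y_\Gamma$ and $0<t\leq T$,
\[
\|A_0e^{-tA_0}y\|+\|A_0e^{-tA_0}y\|_{L^q(D)\times L^q(\pa D)}\leq C_{y,T}\,t^{\delta-1}.
\]
\item[(ii)] Let $AU=A_0U+(Qu,0)$ with a real $Q\in L^\infty(D)$. Then $A=A^*$, and no eigenvector of $A$ is orthogonal to $Y_\Gamma$.
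\end{itemize}
\end{lemma}
\begin{proof}
(i) The space is infinite dimensional because $d\geq2$. Extending the boundary function to a collar of width $\epsilon$ gives $\Phi\in V$ with $\|y-\Phi\|\leq C\epsilon^{1/2}$ and $\|\Phi\|_V\leq C\epsilon^{-1/2}$. With $\epsilon=\sqrt t$ we get, for small $t$,
\[
\|A_0e^{-tA_0}y\|\leq C(t^{-1}\epsilon^{1/2}+t^{-1/2}\epsilon^{-1/2})\leq Ct^{-3/4}.
\]
By the spectral theorem, $y\in D(A_0^\varrho)$ for $\varrho<1/4$. The form of $A_0$ is a symmetric Dirichlet form for the measure $dx+dS$. Its semigroup is therefore analytic on $L^{2q}$ \cite[Chapter III]{Ste70}, so $\|A_0e^{-tA_0}y\|_{L^{2q}}\leq C/t$. Interpolation between $L^2$ and $L^{2q}$ gives the claim.

(ii) An eigenvector satisfies $-\Delta\psi+Q\psi=\mu\psi$ in $D$ and $\pa_\nu\psi+\lambda\psi=\mu\psi$ on $\pa D$. If it is orthogonal to $Y_\Gamma$, then $\psi=\pa_\nu\psi=0$ on $\Gamma$. Its extension by zero across $\Gamma$ solves a Schr\"odinger equation with bounded potential in a larger connected open set, and vanishes on an open subset. Unique continuation gives $\psi=0$.
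\end{proof}

\begin{lemma}[Linearised stability]\label{linearise}
Let $\bar u\in L^\infty(D)$ and $g(x,v)=f(\bar u(x)+v)-f(\bar u(x))-f'(\bar u(x))v$. Let $A=A_0-L$ with $L$ bounded on $H$, and suppose that the solutions of \eqref{lin} satisfy \eqref{decay} with $\gamma'>\gamma>0$. Then there are $\rho,C>0$ such that the solutions of
\[
dU+(AU+(g(\cdot,u),0))\,dt=\sum_kB_kU\,dW_t^k
\]
satisfy
\begin{equation}\label{local}
\Pb\big(\|U(t)\|\leq\varepsilon e^{-\gamma t}\ \text{ for all }t\geq0\big)\geq1-C\big(\|U_0\|/\varepsilon\big)^p,\qquad 0<\varepsilon\leq\rho .
\end{equation}
The constants depend only on $D,\lambda,f,\gamma,\gamma'$ and on upper bounds for $C_0$, $\|\bar u\|_\infty$, $\|L\|$ and $\sum_k\|B_k\|^2$. In particular, if all $B_k$ vanish, zero attracts a ball whose radius depends only on these quantities.
\end{lemma}
\begin{proof}
Let $\epsilon=\|U_0\|$, and let $Z$ solve \eqref{lin} with the same initial value. We have $g(x,v)v\geq C^{-1}|v|^q-Cv^2$ and $|g(x,v)|\leq C(v^2+|v|^q)$. It\^o's formula, the Burkholder-Davis-Gundy inequality and Gronwall's lemma give
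\[
\E\Big(\sup_{t\leq T}\|U\|^2+\int_0^T\big(\|U\|_V^2+\|u\|_{L^q(D)}^q\big)dt\Big)^2\leq C_T\epsilon^4 .
\]
Consequently,
\[
\E\Big(\int_0^T\|g(\cdot,u)\|_{L^1(D)}dt\Big)^2\leq C_T\epsilon^4,\qquad \E\int_0^T\|(I-\pi_N)(U-Z)\|^2dt\leq \frac{C_T\epsilon^2}{\mu_{N+1}} .
\]
Since $e_1,\dots,e_N$ are bounded functions, variation of constants with $e^{-tA_0}$ yields
\[
\E\|\pi_N(U-Z)(t)\|^2\leq C_T\int_0^t\E\|U-Z\|^2ds+C_{T,N}\,\epsilon^4 ,
\]
with $C_T$ independent of $N$. Hence $\int_0^T\E\|U-Z\|^2dt\leq C_T\epsilon^2/\mu_{N+1}+C_{T,N}\epsilon^4$. As $N$ is arbitrary, this integral is $o(\epsilon^2)$ when $\epsilon\to0$.

The Markov property and the energy estimate on intervals of length one now give, for $T\geq1$ and with $C_1$ independent of $T$,
\[
\E\|U(T)\|^p\leq C_1\int_{T-1}^T\E\|U(t)\|^pdt\leq\big(C_1C_0e^{-p\gamma'(T-1)}+o(1)\big)\epsilon^p .
\]
Choose first $T$ and then $\rho$ so that the right side is at most $\frac12e^{-p\gamma T}\epsilon^p$ for $\epsilon\leq\rho$.

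We may assume $\|U_0\|\leq\varepsilon$. Let $\Omega_n$ be the event that $\|U(t)\|\leq\varepsilon e^{-\gamma t}$ on $[0,nT]$. By induction, $\E\big(1_{\Omega_n}\|U(nT)\|^p\big)\leq2^{-n}e^{-p\gamma nT}\|U_0\|^p$. The energy estimate and Markov's inequality then give $\Pb(\Omega_n\setminus\Omega_{n+1})\leq C2^{-n}(\|U_0\|/\varepsilon)^p$. Summing over $n$ proves \eqref{local}.
\end{proof}

\subsection{The deterministic equation}\label{sec:det}
For a control $h\in L^2(0,T;L^2(\Gamma))$ consider
\begin{equation}\label{control}
\begin{cases}
u_t-\Delta u+f(u)=0&\text{in }D\times(0,T),\\
u_t+\pa_\nu u+\lambda u=h&\text{on }\pa D\times(0,T).
\end{cases}
\end{equation}
By the energy estimate, $U(T)$ is a Lipschitz function of $(U_0,h)$. We write $U_0\leadsto U_1$ if $U_1$ lies in the closure of the set of all states $U(T)$ which can be reached from $U_0$, with $T$ and $h$ arbitrary. This relation is transitive.

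If $h$ is a constant, \eqref{control} is the gradient flow in $H$ of
\[
\frac12\|U\|_V^2+\int_D\int_0^{u(x)}f(v)\,dv\,dx-\int_{\pa D}hu\,dS .
\]
This functional is lower semicontinuous, becomes convex after adding $C\|U\|^2$, and has compact sublevel sets. Thus $\int_1^\infty\|U'\|^2dt<\infty$ (see \cite{Bre73}), and \emph{the closure of every trajectory contains a steady state}. Steady states are bounded, as one sees by testing with $(\pm u-k)_+$ for large $k$. They are smooth on $\overline D$ by elliptic regularity. For $h=0$ they form a closed set which is bounded in $V$, and hence compact in $H$.

We also need controls that are derivatives of continuous paths. Let $E\subset Y_\Gamma$ be a finite dimensional subspace, and let $M\in C([0,T];E)$ with $M(0)=0$. Put
\[
Z(t)=M(t)-\int_0^tA_0e^{-(t-s)A_0}M(s)\,ds ,
\]
and let $z$ be the interior component of $Z$. The interior component of $M$ is zero. So Lemma \ref{Y} and H\"older's inequality give, for a fixed $\theta\in(1/\delta,\infty)$,
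\begin{equation}\label{Z}
\|Z(t)-M(t)\|+\|z(t)\|_{L^q(D)}\leq C\|M\|_{L^\theta(0,t)} .
\end{equation}
Define $U^M=X+Z$, where $X=(v,v|_{\pa D})$ is the unique solution of
\[
X'+A_0X+(f(v+z),0)=0,\qquad X(0)=U_0 .
\]
If $M(t)=\int_0^th\,ds$, then $U^M$ solves \eqref{control}. If $U$ solves \eqref{eq}, the $B_k$ have range in $E$, and $M(t)=\sum_k\int_0^tB_kU\,dW^k$, then $Z$ is the stochastic convolution. In that case $U=U^M$ almost surely.

\begin{lemma}\label{forcing}
Fix $U_0$, $E$ and $T$. For $M_1,M_2$ in a bounded set of such paths and $t\leq T$,
\[
\big\|(U^{M_1}-M_1)(t)-(U^{M_2}-M_2)(t)\big\|\leq C\|M_1-M_2\|_{L^\theta(0,t)} .
\]
\end{lemma}
\begin{proof}
Let $u_i=v_i+z_i$. Since $f(u)(u-z)\geq C^{-1}|u|^q-C(1+|z|^q)$, testing the equation with $X_i$ bounds $u_i$ in $L^q(D\times(0,T))$. Denote differences by a tilde. We can write $f(u_1)-f(u_2)=(Q-C_1)\tilde u$ with $0\leq Q\leq C(1+|u_1|+|u_2|)^{q-2}$. As $-\tilde u(\tilde u-\tilde z)\leq\tilde z^2/4$, we obtain
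\[
\frac{d}{dt}\|\tilde X\|^2\leq C\|\tilde X\|^2+C\big(1+\|u_1\|_{L^q}^q+\|u_2\|_{L^q}^q\big)\|\tilde z\|_{L^q}^2 .
\]
Gronwall's lemma and \eqref{Z} finish the proof.
\end{proof}

\section{Stabilisation of linear equations by confined noise}\label{sec:lin}

In this section $H$, $A$ and $Y$ are arbitrary, subject to (S1) and (S2).

\begin{theorem}\label{linear}
For every $\gamma\geq0$ the following statements are equivalent.
\begin{itemize}
\item[(a)] Hautus test: no eigenvector of $A$ or of $A^*$ whose eigenvalue has real part at most $\gamma$ is orthogonal to $Y$.
\item[(b)] There is a $\gamma$-contractive operator $B\in\K(Y)$ with $B^2=0$. In particular, every solution of
\[
dU+AU\,dt=BU\,dW_t=BU\circ dW_t
\]
satisfies \eqref{decay}, and $e^{\gamma t}\|U(t)\|\to0$ almost surely.
\item[(c)] There are $B_1,\dots,B_m\in\K(Y)$ such that, for \eqref{lin} or for its Stratonovich version, every solution satisfies $e^{\gamma t}\|U(t)\|\to0$ with positive probability.
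\end{itemize}
\end{theorem}

The implication from (a) to (b) takes three lemmas. We use repeatedly that $Y$ remains infinite dimensional after finitely many orthogonality conditions are imposed.

\begin{lemma}[A feedback without memory]\label{static}
If (a) holds, there is $K\in\K(Y)$ such that $A-K$ is $\gamma$-stable.
\end{lemma}
\begin{proof}
The first two steps are classical in substance; see \cite{Tri75,Sch83,BT14}.

\emph{Step 1: state feedback.} Let $\Pi$ be the spectral projection of $A$ for the finitely many eigenvalues with real part at most $\gamma$. By (a), the finite dimensional system $A|_{\Pi H}$ with input space $\Pi Y$ passes the Hautus test for controllability. Pole placement gives $F_0:\Pi H\to Y$ such that all eigenvalues of $A|_{\Pi H}-\Pi F_0$ have real part greater than $\gamma$. With $F=F_0\Pi$, the operator $A-F$ is block triangular and $\gamma$-stable. The same argument for $A^*$ gives a finite rank operator $J$ with $J^*H\subset Y$ such that $A-J$ is $\gamma$-stable.

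\emph{Step 2: a finite dimensional observer.} We claim that there are $n$, a real $n\times n$ matrix $\Lambda$ and linear maps $\kappa_1,\kappa_2:\R^n\to Y$ such that
\begin{equation}\label{comp}
(s+A)U=\kappa_1z,\qquad sz=\Lambda z+\kappa_2^*U
\end{equation}
has only the trivial solution whenever $\re s\geq-\gamma$. Identify $\R^n$ with $H_n$ and take
\[
\kappa_1=F|_{H_n},\qquad\kappa_2=-J^*|_{H_n},\qquad\Lambda=-\pi_n(A-F-J)|_{H_n}.
\]
Suppose that for infinitely many $n$ there is a solution with $\re s\geq-\gamma$ and $\|U\|^2+\|z\|^2=1$. Testing the equations with $U$ and $z$ gives
\[
\big|s+\|U\|_V^2+\|z\|_V^2\big|\leq C(1+\|U\|_V+\|z\|_V).
\]
The real part bounds $U$ and $z$ in $V$, and then $s$ is bounded too. A subsequence converges in $\C\times H\times H$ to a nontrivial solution of
\[
(s+A)U=Fz,\qquad(s+A)z=Fz+J(z-U).
\]
Subtracting gives $(s+A-J)(z-U)=0$, so $z=U$. Then $(s+A-F)U=0$, so $U=0$. This contradiction proves the claim. We now fix $n,\Lambda,\kappa_1,\kappa_2$.

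\emph{Step 3: storing $z$ in high frequencies.} For each $N$, choose $r:\R^n\to Y\cap H_N^\perp$ such that $\jmath=A_0^{-1}r$ is an isometry into $H$. The matrix $\jmath^*r=r^*A_0^{-1}r$ is positive definite. Put $\iota=r(\jmath^*r)^{-1}$, so that $\jmath^*\iota=\iota^*\jmath=I$. Since $\jmath$ has range in $H_N^\perp$, we have $\jmath^*\to0$ uniformly on compact subsets of $H$ as $N\to\infty$.

Let $V_N=V\cap\ker r^*$, which contains $H_N$. Define $\Xi:\R^n\to V_N$ by
\[
\la\Xi z,\Phi\ra_V=\la L\jmath z,\Phi\ra\qquad\text{for all }\Phi\in V_N .
\]
By (S1), $\|\Xi z\|_V\leq C|z|$. Here and below $C$ is independent of $N$. We set
\[
\Lambda_N=\Lambda-\jmath^*L(\jmath+\Xi),\qquad K=r\iota^*+\iota\Lambda_N\iota^*+\iota\kappa_2^*+\kappa_1\iota^*\ \in\K(Y).
\]

Suppose that for infinitely many $N$ we have $(s+A-K)U=0$ with $\|U\|=1$ and $\re s\geq-\gamma$. Put $z=\iota^*U$ and $\xi=U-\jmath z\in V_N$. Then $A_0U=rz+A_0\xi$, and the equation becomes
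\begin{equation}\label{mem}
sU+A_0\xi-L\xi-L\jmath z=\iota(\Lambda_Nz+\kappa_2^*U)+\kappa_1z .
\end{equation}
Note that $\jmath^*A_0\xi=r^*\xi=0$. Test \eqref{mem} with $U=\xi+\jmath z$. The term $\la L\jmath z,\jmath z\ra$ occurs on both sides and cancels, and (S1) gives
\[
\big|s+\|\xi\|_V^2\big|\leq C(1+|z|)(1+|z|+\|\xi\|_V).
\]
Moreover $z=\jmath^*U-\jmath^*\xi$, so $|z|\leq1+\mu_{N+1}^{-1/2}\|\xi\|_V$. Hence $\|\xi\|_V$, $z$ and $s$ are bounded as $N\to\infty$.

Along a subsequence, $(s,\xi,z)\to(s_\infty,\xi_\infty,z_\infty)$ in $\C\times H\times\C^n$, with $\xi_\infty\in V$ and $\|\xi_\infty\|+|z_\infty|\geq1$. Also $\jmath z\rightharpoonup0$, so $U\rightharpoonup\xi_\infty$ in $H$. Test \eqref{mem} with a fixed $e_i$. This vector is orthogonal to the range of $\iota$ for $N\geq i$, and $\la L\,\cdot,e_i\ra$ is bounded on $H$. In the limit we obtain
\[
(s_\infty+A)\xi_\infty=\kappa_1z_\infty .
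\]

Next apply $\jmath^*$ to \eqref{mem}. With $\zeta=\xi-\Xi z$, this gives
\begin{equation}\label{mem2}
sz=\Lambda z+\kappa_2^*U+\jmath^*(L\zeta+\kappa_1z-s\xi).
\end{equation}
Testing \eqref{mem} with $\Phi\in V_N$ shows that $|\la\zeta,\Phi\ra_V|=|\la L\xi+\kappa_1z-sU,\Phi\ra|\leq C\|\Phi\|$. For $k\leq N$ we may take $\Phi=(I-\pi_k)\zeta$, and find $\|(I-\pi_k)\zeta\|_V\leq C\mu_{k+1}^{-1/2}$. The vectors $\zeta$ are bounded in $V$, and therefore precompact in $V$. So the last term of \eqref{mem2} tends to zero. Thus $(\xi_\infty,z_\infty)$ is a nontrivial solution of \eqref{comp} with $s=s_\infty$, contrary to Step 2.
\end{proof}

\begin{lemma}[From a feedback to a constraint]\label{constraint}
Let $K\in\K(Y)$ and let $A-K$ be $\gamma$-stable. Then there are $l\geq1$ and linear maps $b,c:\R^l\to Y$ with $c^*b=I$ such that
\begin{equation}\label{zeros}
(s+A)U=bv,\qquad c^*U=0
\end{equation}
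has only the trivial solution $(U,v)\in D(A)\times\C^l$ whenever $\re s\geq-\gamma$.
\end{lemma}
\begin{proof}
Write $K=\kappa_1\kappa_2^*$ with new maps $\kappa_i:\R^l\to Y$. For each $N$, choose $r:\R^l\to Y\cap H_N^\perp$ with range orthogonal to those of $\kappa_1$ and $\kappa_2$, and with $r^*A_0^{-1}r=I$. Then $\|A_0^{-1}r\|\leq\mu_{N+1}^{-1/2}$ and $r^*r\geq\mu_{N+1}I$. Put
\[
b=r+\kappa_1,\qquad c=r-\kappa_2 .
\]
For large $N$ the matrix $c^*b=r^*r-\kappa_2^*\kappa_1$ is invertible. In particular, $b$ is injective.

Suppose that \eqref{zeros} has a nontrivial solution with $\re s\geq-\gamma$ for infinitely many $N$. Then $U\neq0$, and we normalise $\|U\|=1$. The constraint says that $r^*U=\kappa_2^*U$. Hence $b^*U=(\kappa_1+\kappa_2)^*U$ is bounded. Testing with $U$ gives $\big|s+\|U\|_V^2\big|\leq C(\|U\|_V+|v|)$, and therefore
\[
|s|+\|U\|_V^2\leq C(1+|v|).
\]
Applying $(A_0^{-1}r)^*$ to the equation gives
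\[
|v-\kappa_2^*U|=\big|(A_0^{-1}r)^*(sU-LU-\kappa_1v)\big|\leq C\mu_{N+1}^{-1/2}(1+|v|).
\]
Thus $v$, $s$ and $\|U\|_V$ are bounded, and $v-\kappa_2^*U\to0$. Pass to a subsequence and test with a fixed $e_i$. The limit is a unit vector $U$ with $(s+A)U=\kappa_1\kappa_2^*U$ and $\re s\geq-\gamma$, which is impossible. It remains to fix a large $N$ and to replace $b$ by $b(c^*b)^{-1}$.
\end{proof}

\begin{lemma}[Strong noise enforces the constraint]\label{strong}
If $b$ and $c$ are as in Lemma \ref{constraint}, then $\sigma bc^*$ is $\gamma$-contractive for some $\sigma>0$.
\end{lemma}
\begin{proof}
Let $\|U_0\|\leq1$ and $dU+AU\,dt=\sigma bc^*U\,dW_t$. Put $w=c^*U$ and $M(t)=\sigma\int_0^tw\,dW$.

\emph{Step 1: an equation for $w$.} By \eqref{res}, after enlarging $s_0$, the matrix $G(s)=(sc^*R(s)b)^{-1}$ exists on $\Sigma$. Define there
\[
\hat k=G-I,\qquad\hat\ell=sRbG-b,\qquad\hat\phi=Gc^*R,\qquad\hat S_0=R-sRbGc^*R .
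\]
The first two functions are $O(|s|^{-\varrho})$, and the last two are $O(|s|^{-1})$. By the usual contour integral, they are the Laplace transforms of functions $k,\ell,\phi,S_0$ which are smooth for $t>0$. On bounded intervals,
\begin{equation}\label{kern}
|k(t)|+t|k'(t)|+\|\ell(t)\|\leq Ct^{\varrho-1},\qquad\|\phi(t)\|+t\|\phi'(t)\|\leq C .
\end{equation}
None of these functions depends on $\sigma$.

In the same way $\|AS(t)b\|\leq Ct^{\varrho-1}$. Integrating by parts in the mild formulation gives
\[
U(t)=S(t)U_0+bM(t)-\int_0^tAS(t-t')\,bM(t')\,dt' .
\]
Freeze $M$ after an arbitrary finite time and take Laplace transforms in this formula, path by path. We get $\hat U=RU_0+sRb\hat M$, and hence $\hat M=G\hat w-\hat\phi U_0$. Therefore, for $t>0$,
\begin{equation}\label{volt}
w=M+\phi U_0-k*w,\qquad U=S_0U_0+bw+\ell*w .
\end{equation}

The map $(U,v)\mapsto((s+A)U-bv,\,c^*U)$ from $D(A)\times\C^l$ to $H\times\C^l$ is a compact perturbation of an isomorphism. By hypothesis it is injective, hence invertible, for $\re s\geq-\gamma$. It is also invertible on $\Sigma$, where the first component of the preimage of $(U_0,0)$ is $\hat S_0(s)U_0$. So $\hat S_0$ extends holomorphically to a neighbourhood of $\Sigma\cup\{\re s\geq-\gamma'\}$ for some $\gamma'>\gamma$. Moving the contour gives $\|S_0(t)\|\leq Ce^{-\gamma't}$ for $t\geq1$. We fix $T$ with
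\begin{equation}\label{T}
\|S_0(T)\|<e^{-\gamma T}.
\end{equation}

\emph{Step 2: $w$ is small.} Let $\sigma^2=N/T$ with $N$ an integer. Put $\tau=\sigma^{-2}$, $t_n=n\tau$ and $I_n=[t_n,t_{n+1}]$ for $0\leq n<N$. Constants are now independent of $N$ and $U_0$. Let $\Psi=w-M$, and set
\[
x_n=\E|w(t_n)|^p,\qquad y_n=\E\sup_{I_n}|w|^p,\qquad d_n=\E\sup_{t\in I_n}|\Psi(t)-\Psi(t_n)|^p .
\]
On $I_n$ write $w(t)=w(t_n)\exp\big(\sigma(W_t-W_{t_n})-\sigma^2(t-t_n)/2\big)+\tilde w(t)$. Then
\[
\tilde w(t)=\Psi(t)-\Psi(t_n)+\sigma\int_{t_n}^t\tilde w\,dW .
\]
On a subinterval $I'$ of $I_n$, the Burkholder-Davis-Gundy inequality bounds the $p$-th moment of the largest increment of the last term by $C(\sigma^2|I'|)^{p/2}\,\E\sup_{I'}|\tilde w|^p$. Since $\sigma^2\tau=1$, we can split $I_n$ into a fixed number of pieces on which this prefactor is at most $1/2$. Going through the pieces in order gives $\E\sup_{I_n}|\tilde w|^p\leq Cd_n$.

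The exponential factor is independent of $w(t_n)$. At time $t_{n+1}$ its $p$-th moment is $\vartheta=e^{-p(1-p)/2}<1$. Since $|\cdot|^p$ is subadditive,
\begin{equation}\label{rec}
x_{n+1}\leq\vartheta x_n+Cd_n,\qquad y_n\leq C(x_n+d_n).
\end{equation}

To estimate $d_n$, we use $\Psi=\phi U_0-k*w$. By \eqref{kern}, the oscillation of $\phi U_0$ on $I_n$ is at most $C/(1+n)$. Extend $k$ by zero to negative times. For $t\in I_n$ and $j\leq n$,
\[
\int_{I_j}|k(t-t')-k(t_n-t')|\,dt'\leq C\tau^\varrho(1+n-j)^{\varrho-2}.
\]
This follows from the bound on $k$ if $j\geq n-1$, and from the bound on $k'$ otherwise. As $p(2-\varrho)\geq9/8$, we obtain
\[
d_n\leq C(1+n)^{-p}+C\tau^{\varrho p}\sum_{j=0}^n(1+n-j)^{-9/8}y_j .
\]

Let $y^*=\max_{n<N}(1+n)^py_n$, which is finite by \eqref{energy}. Splitting the sum at $j=n/2$ shows that
\[
\sum_{j=0}^n\big((1+n-j)^{-9/8}+\vartheta^{n-j}\big)(1+j)^{-p}\leq C(1+n)^{-p}.
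\]
Hence $d_n\leq C(1+\tau^{\varrho p}y^*)(1+n)^{-p}$. By \eqref{rec} and $x_0\leq C$, the same bound holds for $x_n$ and $y_n$. So $y^*\leq C(1+\tau^{\varrho p}y^*)$. For large $N$ we conclude that
\[
y_n\leq C(1+n)^{-p},\qquad0\leq n<N .
\]

\emph{Step 3: conclusion.} We have $\E|w(T)|^p\leq CN^{-p}$. By \eqref{kern},
\[
\E\|(\ell*w)(T)\|^p\leq C\tau^{\varrho p}\sum_{n=0}^{N-1}(N-n)^{-(1-\varrho)p}(1+n)^{-p}\leq C\tau^{\varrho p},
\]
because each summand is at most $\min\{N-n,1+n\}^{-9/8}$. Now \eqref{volt} gives $\E\|U(T)\|^p\leq\|S_0(T)\|^p+o(1)$ as $N\to\infty$, uniformly in $U_0$. Together with \eqref{T}, this proves \eqref{contr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Assume (a). The three lemmas give a $\gamma$-contractive operator $\sigma bc^*$ with $c^*b=I$. Choose isometries $r_j:\R^l\to Y\cap H_j^\perp$ with ranges orthogonal to those of $b$ and $c$, and put
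\[
B^{(j)}=\sigma(b+r_j)(c-r_j)^*\in\K(Y).
\]
Since $(c-r_j)^*(b+r_j)=I-I=0$, the square of $B^{(j)}$ vanishes. Since $r_j^*\to0$ strongly, $B^{(j)}\to\sigma bc^*$ in the weak operator topology. Lemma \ref{weak} yields (b), and (b) clearly implies (c).

Suppose that (a) fails for an eigenvector $\Psi\perp Y$ with eigenvalue $\mu$, $\re\mu\leq\gamma$. Then $B_k\Psi=B_k^*\Psi=0$ for all $B_k\in\K(Y)$. If $A\Psi=\mu\Psi$, the real and imaginary parts of $e^{-\mu t}\Psi$ are solutions in either interpretation. If $A^*\Psi=\mu\Psi$, every solution satisfies $|\la U(t),\Psi\ra|=e^{-t\re\mu}|\la U_0,\Psi\ra|$. In both cases (c) fails.
\end{proof}

\medskip
\noindent{\bf Discussion.}
\begin{itemize}
\item In (b), the mean $\E U$ solves the unperturbed equation. So a moment of order less than one is unavoidable when $A$ is unstable.
\item In applications, (a) is a unique continuation property and holds for every $\gamma$. An example is a second order elliptic operator with smooth real coefficients and Dirichlet conditions, with $Y=C_c^\infty(\omega)$ for any nonempty open $\omega\subset D$. Another is the Navier-Stokes system with no-slip conditions, linearised at a smooth steady flow, with $Y$ the Leray projection of $C_c^\infty(\omega)^d$. For the required unique continuation see \cite{FL96,BT14}. In comparison with \cite{Bar11a,Bar11b}, there is only one Brownian motion, and the noise depends only on the velocity in $\omega$.
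\item The theorem also applies to $u_t=\Delta u+\beta u$ with noise in a Neumann or Dirichlet condition on $\Gamma$. Let $H$ be the dual of the domain of the corresponding Laplacian, and let $A_0$ be the extension of $1-\Delta$ to $H$. Let $Y$ consist of the functionals $\varphi\mapsto\int_\Gamma g\varphi\,dS$, respectively $\varphi\mapsto-\int_\Gamma g\,\pa_\nu\varphi\,dS$, with $g\in C_c^\infty(\Gamma)$. The trace theorem gives (S2) for $\varrho<1/4$, and (a) follows as in Lemma \ref{Y}. Here the decay is measured in the weak norm of $H$, and the amplitude of the noise depends on interior averages of $u$.
\end{itemize}

\section{Stabilisation by noise on the boundary}\label{sec:non}

We return to problem \eqref{eq} and the spaces of Section \ref{sec:dyn}.

\begin{theorem}\label{nonlinear}
Let $\Gamma\subset\pa D$ be nonempty and open, and let $\gamma>0$.
\begin{itemize}
\item[(a)] Local stabilisation: there is $B\in\K(Y_\Gamma)$ with $B^2=0$ such that the solutions of \eqref{eq}, with $m=1$ and $B_1=B$, satisfy \eqref{local}.
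\item[(b)] Global stabilisation: the following statements are equivalent.
\begin{itemize}
\item[(i)] $U_0\leadsto0$ for every $U_0\in H$, with controls on $\Gamma$.
\item[(ii)] There are $B_1,\dots,B_m\in\K(Y_\Gamma)$ with $B_k^2=0$ such that \eqref{local} holds and, for every $U_0\in H$,
\begin{equation}\label{global}
\sup_{t\geq0}e^{\gamma t}\|U(t)\|<\infty\qquad\text{almost surely.}
\end{equation}
\item[(iii)] There are $B_1,\dots,B_m\in\K(Y_\Gamma)$ such that every solution of \eqref{eq} tends to zero with positive probability.
\end{itemize}
\end{itemize}
\end{theorem}

We first prove a support lemma in the spirit of \cite{SV72}. Below, $P_E$ is the orthogonal projection of $H$ onto $E$.

\begin{lemma}\label{support}
Let $E\subset Y_\Gamma$ be a subspace with $2\leq\dim E<\infty$. Suppose that $B_k=P_EB_kP_E$, and that $B_1y,\dots,B_my$ span $E$ for every $y\in E\setminus\{0\}$. Let $U$ solve \eqref{eq}, and let $\bar U$ solve \eqref{control} with $h\in L^2(0,T;E)$, both starting from $U_0$. If $P_EU_0\neq0$, then
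\[
\Pb\big(\|U(T)-\bar U(T)\|<\varepsilon\big)>0\qquad\text{for all }\varepsilon>0 .
\]
\end{lemma}
\begin{proof}
We first move the controlled trajectory off the set where the noise vanishes. Let $\bar M(t)=\int_0^th\,ds$ and $\Theta[M]=P_E(U^M-M)$. For the norm $|M|_\omega=\sup_te^{-\omega t}|M(t)|$ we have $\|M\|_{L^\theta(0,t)}\leq(\theta\omega)^{-1/\theta}e^{\omega t}|M|_\omega$. By Lemma \ref{forcing}, if $\omega$ is large, $\Theta$ is $\frac12$-Lipschitz for this norm on the set $\{\sup_t|M-\bar M|\leq1\}$.

Let $\eta$ be a continuous path in $E$ which starts at $P_EU_0$ and is sufficiently close to $P_E\bar U$. The contraction principle gives a solution $M_*$ of $M=\eta-\Theta[M]$ with $M_*(0)=0$ and $|M_*-\bar M|_\omega\leq2|\eta-P_E\bar U|_\omega$. This equation says that $P_EU^{M_*}=\eta$. Since $\dim E\geq2$, we can take for $\eta$ a polygonal path which avoids the origin. Thus we may arrange that
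\[
P_EU^{M_*}(t)\neq0\ \text{ on }[0,T],\qquad\|U^{M_*}(T)-\bar U(T)\|<\varepsilon/2 .
\]
Both conditions are open, so we may also assume that $M_*$ is $C^1$.

Now let $M(t)=\sum_k\int_0^tB_kU\,dW^k$ and $x=M-M_*$. For small $\epsilon>0$, let $T_\epsilon$ be the first time at which $|x|=\epsilon$. Lemma \ref{forcing} gives $\|U-U^{M_*}\|\leq C\epsilon$ up to time $T\wedge T_\epsilon$. So $|P_EU|$ is bounded above and away from zero up to that time. By the spanning hypothesis and compactness, the covariance $a=\sum_kB_kU\otimes B_kU$ then satisfies $c_0I\leq a\leq CI$ on $E$, for some $c_0>0$.

Put $\psi=\epsilon^2-|x|^2$. By It\^o's formula, the drift of $\psi^2$ before time $T\wedge T_\epsilon$ is
\[
4\la ax,x\ra-2\psi\big(\operatorname{tr}a-2\la x,M_*'\ra\big)\geq4c_0(\epsilon^2-\psi)-C\psi\geq-C_\epsilon\psi^2 .
\]
Hence $e^{C_\epsilon t}\psi^2$, stopped at $T_\epsilon$, is a submartingale with a positive initial value. It vanishes at $T_\epsilon$, so $\Pb(T_\epsilon>T)>0$. Taking $C\epsilon<\varepsilon/2$ proves the lemma.
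\end{proof}

\begin{proof}[Proof of Theorem \ref{nonlinear}]
Let $AU=A_0U+(f'(0)u,0)$. By Lemma \ref{Y}, the pair $(A,Y_\Gamma)$ satisfies (S1), (S2) and the Hautus test. Let $B$ be given by Theorem \ref{linear}(b). Part (a) then follows from Lemma \ref{linearise} with $\bar u=0$.

In part (b), (ii) implies (iii). Assume (iii), and fix $U_0$ and $\varepsilon>0$. Since $U=U^M$ almost surely, there are $T$ and a continuous path $M$, in a finite dimensional subspace of $Y_\Gamma$, with $\|U^M(T)\|<\varepsilon$. By Lemma \ref{forcing} we can take $M$ to be $C^1$. The control $h=M'$ proves (i). It remains to deduce (ii) from (i).

\emph{Step 1: a finite dimensional space of controls.} Let $K$ be given by Lemma \ref{static}. By Lemma \ref{linearise}, there is an open ball $\mathcal B_0$ about zero which is attracted to zero by \eqref{control} with $h=KU$.

The steady states for $h=0$ which lie outside $\mathcal B_0$ form a compact set. Let $\Psi$ be one of them. By Lemma \ref{Y}(ii) with $Q=f(\psi)/\psi$, it is not orthogonal to $Y_\Gamma$. By (i) and density, some control with values in a finite dimensional subspace $E_\Psi\subset Y_\Gamma$ steers $\Psi$ into $\mathcal B_0$. Enlarge $E_\Psi$ so that it is not orthogonal to $\Psi$. Both properties persist, with the same $E_\Psi$, on a neighbourhood of $\Psi$. Finitely many such neighbourhoods cover the compact set.

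Let $E\subset Y_\Gamma$ be a subspace with $2\leq\dim E<\infty$ which contains the corresponding spaces $E_\Psi$ and the ranges of $K$, $K^*$, $B$ and $B^*$. It has two properties.
\begin{itemize}
\item[(E1)] The only steady state for $h=0$ which is orthogonal to $E$ is zero. Indeed, such a state lies in $\mathcal B_0$ and is also stationary for $h=KU$.
\item[(E2)] Every state can be steered arbitrarily close to zero by controls with values in $E$. Indeed, by Section \ref{sec:det}, the free trajectory enters $\mathcal B_0$ or one of the chosen neighbourhoods.
\end{itemize}

\emph{Step 2: the noise.} Among the operators on $E$ with square zero, choose $B'_2,\dots,B'_m$ whose linear span contains all of them. If $x,y\in E$ are linearly independent, there is $x'\in E$ with $\la x,x'\ra=0$ and $\la y,x'\ra=1$. The operator $\la\cdot,x'\ra x$ has square zero and maps $y$ to $x$. So the vectors $B'_ky$ span $E$ for each $y\neq0$.

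Put $B_1=B$ and $B_k=\epsilon B'_kP_E$ for $k\geq2$. By Lemma \ref{weak}, this family is $\gamma$-contractive if $\epsilon>0$ is small. Lemma \ref{linearise} gives \eqref{local}. Let $\mathcal G$ be the event in \eqref{global}, and let $\chi(U_0)$ be its probability. Then $\chi\geq1/2$ on some open ball $\mathcal B$ about zero.

\emph{Step 3: the ball $\mathcal B$ is accessible.} Fix $U_0$. Suppose first that $P_EU(t)=0$ almost surely for every $t$. Then the noise vanishes and $U$ is the free trajectory. By (E1), it enters $\mathcal B$. Otherwise, $P_EU(t_0)\neq0$ with positive probability for some $t_0$. We then apply (E2), Lemma \ref{support} and the Markov property at time $t_0$.

In both cases $U$ visits $\mathcal B$ with positive probability. By continuity of the paths, $\Pb(U(t)\in\mathcal B)>0$ for some deterministic $t$. This probability is lower semicontinuous in $U_0$, and $\chi(U_0)\geq\frac12\Pb(U(t)\in\mathcal B)$. Since closed balls of $V$ are compact in $H$,
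\[
c_R=\inf_{\|U_0\|_V\leq R}\chi(U_0)>0\qquad\text{for every }R>0 .
\]

\emph{Step 4: recurrence.} The trace inequality gives
\[
\sum_k\|B_kU\|^2\leq C\|u\|^2_{L^2(\pa D)}\leq\|\nabla u\|_{L^2(D)}^2+C\|u\|_{L^2(D)}^2 .
\]
The polynomial $Cv^2-2f(v)v$ is bounded above. It\^o's formula therefore yields $\E\int_0^T\|U\|_V^2dt\leq\|U_0\|^2+CT$.

The event $\mathcal G$ is invariant under time shifts. By the Markov property and martingale convergence, $\chi(U(t))=\Pb(\mathcal G\,|\,\mathcal F_t)\to1_{\mathcal G}$ in $L^1$, where $(\mathcal F_t)$ is the Brownian filtration. For every $t$,
\[
\Pb(\mathcal G^c)\leq c_R^{-1}\,\E\big(\chi(U(t))1_{\mathcal G^c}\big)+\Pb(\|U(t)\|_V>R).
\]
Average over $t\in[0,T]$ and let $T\to\infty$. This gives $\Pb(\mathcal G^c)\leq C/R^2$. As $R$ is arbitrary, \eqref{global} follows.
\end{proof}

\section{The case of the Chafee-Infante equation}\label{sec:CI}

We can now prove the main result.

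\begin{theorem}\label{main}
Let $d\geq2$ and $f(u)=u^3-\beta u$. For all $\beta,\lambda,\gamma>0$ there are finitely many operators $B_1,\dots,B_m$ on $L^2(\pa D)$, of finite rank, with smooth kernels and with $B_k^2=0$, such that the following holds for \eqref{eq}, in the sense of It\^o and of Stratonovich alike. The zero solution is stable in the sense of \eqref{local}, and for every $U_0\in H$,
\[
\sup_{t\geq0}e^{\gamma t}\|U(t)\|<\infty\qquad\text{almost surely.}
\]
\end{theorem}
\begin{proof}
By Theorem \ref{nonlinear} with $\Gamma=\pa D$, it suffices to show that $U_0\leadsto0$ for every $U_0$. We identify a function on $\overline D$ with the element of $H$ that it defines.

\emph{Step 1: reaching a state above $\sqrt\beta$.} Use a constant control $h>\beta+\lambda\sqrt\beta$. By Section \ref{sec:det}, $U_0\leadsto\psi$ for some smooth solution of
\[
\Delta\psi=f(\psi)\ \text{ in }D,\qquad\pa_\nu\psi+\lambda\psi=h\ \text{ on }\pa D .
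\]
We claim that $\psi\geq\sqrt\beta$.

Suppose that $\min\psi\leq-\sqrt\beta$. The minimum is not attained on $\pa D$, since there it would give $h\leq\lambda\psi<0$. At an interior minimum $f(\psi)\geq0$, so the minimum equals $-\sqrt\beta$. The strong maximum principle then makes $\psi$ constant, and the minimum is attained on $\pa D$ after all. Hence $\psi>-\sqrt\beta$ on $\overline D$.

Next consider the standing waves
\[
\zeta_\xi(x)=\sqrt\beta\,\tanh\big(\sqrt{\beta/2}\,(x_1-\xi)\big),\qquad\xi\in\R .
\]
They satisfy $\Delta\zeta_\xi=f(\zeta_\xi)$ and $|\nabla\zeta_\xi|\leq\beta$. For large $\xi$ we have $\zeta_\xi<\psi$ on $\overline D$. If this inequality fails for some $\xi$, take the largest such value. Then $\psi-\zeta_\xi$ is nonnegative and has a zero. By the strong maximum principle it has a zero on $\pa D$. At that point,
\[
h=\pa_\nu\psi+\lambda\psi\leq\pa_\nu\zeta_\xi+\lambda\zeta_\xi\leq\beta+\lambda\sqrt\beta ,
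\]
a contradiction. Letting $\xi\to-\infty$ proves the claim.

\emph{Step 2: reaching $\sqrt\beta$.} Start from $\psi$ and use $h=\lambda\sqrt\beta$. The function $v=u-\sqrt\beta$ satisfies the homogeneous dynamical boundary condition and
\[
v_t-\Delta v+u(u+\sqrt\beta)\,v=0 .
\]
The coefficient $u(u+\sqrt\beta)$ is bounded below. Testing with the negative part of $v$ therefore shows that $v$ stays nonnegative. The coefficient is then positive, and testing with $v$ shows that $v\to0$ in $H$. Thus $\psi\leadsto\sqrt\beta$.

\emph{Step 3: from $\sqrt\beta$ to zero.} For $a\in[0,\sqrt\beta]$, let $\omega_a$ solve $\omega''=f(\omega)$ with $\omega(0)=a$ and $\omega'(0)=0$. This solution is periodic or constant, and $|\omega_a|\leq a$. The function $u_a(x)=\omega_a(x_1)$ is a steady state of \eqref{control} for the control $h_a=\pa_\nu u_a+\lambda u_a$. It depends continuously on $a$ in $C(\overline D)$. It equals $0$ for $a=0$ and $\sqrt\beta$ for $a=\sqrt\beta$.

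Write $A^{(a)}U=A_0U+(f'(u_a)u,0)$, and fix $a$. By Lemmas \ref{Y} and \ref{static}, there is $K\in\K(Y_{\pa D})$ with $\|e^{-t(A^{(a)}-K)}\|\leq Ce^{-3t}$. By bounded perturbation, $\|e^{-t(A^{(a')}-K)}\|\leq Ce^{-2t}$ for all $a'$ near $a$.

Apply the control $h=h_{a'}+K(U-u_{a'})$. Then $U-u_{a'}$ solves the equation of Lemma \ref{linearise}, with $\bar u=u_{a'}$ and without noise. So $u_{a'}$ attracts a ball whose radius is independent of $a'$. Consequently $u_{a''}\leadsto u_{a'}$ for all $a',a''$ in some neighbourhood of $a$. The interval $[0,\sqrt\beta]$ is connected and $\leadsto$ is transitive, so $\sqrt\beta\leadsto0$. Together with Steps 1 and 2, this gives $U_0\leadsto0$.
\end{proof}

\medskip
\noindent{\bf Discussion.}
\begin{itemize}
\item As $\beta\to\infty$, the number of unstable directions at zero tends to infinity. Theorem \ref{main} restricts neither this number nor the size or shape of $D$. In this respect, noise on the boundary achieves as much as the noise in the whole domain used in \cite{CCLR07}.
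\item By Theorem \ref{nonlinear}(a), one Brownian motion on an arbitrarily small open part of $\pa D$ already gives local stabilisation for every $\beta$. The other Brownian motions serve to make zero accessible, and their intensity can be arbitrarily small.
\item The scalar noise of \cite{FSTT19} is local and comes with explicit ranges of intensities. Our operators are obtained by compactness arguments, which give no bounds on their rank or norm.
\end{itemize}

\section{Conclusion}\label{sec:con}
A linear noise which sees and moves only the boundary values can stabilise \eqref{eq} globally whenever deterministic boundary controls can approach zero from every state. For the Chafee-Infante equation in dimension $d\geq2$, with noise on the whole boundary, this is always the case. For linear equations, the Hautus test is the exact condition.

Three questions are left open. For $d=1$ the space of boundary values is two dimensional, so there is no room to store an observer, and we do not know whether matrix noise has a threshold. We also do not know whether one Brownian motion suffices in Theorem \ref{main}. Finally, for Neumann and Dirichlet conditions we have only a linear result, with a noise that depends on interior averages. A global result for a noise that depends on boundary observations alone would require an analogue of Lemma \ref{strong} for unbounded $b$ and $c$.

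\end{document}
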